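\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pf}{\noindent\textit{Proof: }}
\newcommand{\cqfd}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\title{\bf\large COLLAPSE AND CONTINUATION BEYOND BLOW-UP FOR A MASS-CRITICAL
SEMILINEAR CHEMOTAXIS SYSTEM WITHOUT SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

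\begin{document}
\maketitle

\begin{abstract}\footnotesize
We consider the parabolic-elliptic chemotaxis system of J\"ager and Luckhaus in a
smooth bounded domain of $\R^N$, $N\geq3$, with a sensitivity growing like the
critical power $\rho^{2/N}$. We assume no symmetry and no bound on the mass. We prove
that every finite time blow-up is a collapse into finitely many Dirac masses. Each of
them carries at least the critical mass $M_c$ of the radial theory, or half of it on
the boundary. We then continue the solution for all time. The continued solution is a
density plus finitely many Dirac masses which, unlike those of the planar model, never
move. It blows up only finitely many times, and its evolution between these times is
unique. After the first collapse the density tends to zero in measure. If the mass
outside the Dirac masses ever falls below $M_c/2$, they absorb all of it at an
exponential rate. The symmetrization of the drift on which the planar theory rests is
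not available here. We replace it by an inequality between energy and dissipation,
which comes from the attraction of the surrounding cells by a concentrated cluster.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Origin of the problem}

Nanjundiah \cite{Na} and Childress and Percus \cite{CP} proposed that blow-up in the
Keller-Segel model describes the gathering of a positive mass of cells at a point.
This is called chemotactic collapse, and it raises three questions. Is every blow-up
a collapse at finitely many points? Can the solution be continued afterwards? Do the
aggregates end up capturing the whole population?

These questions are natural when the mass is invariant under the scaling of the
system. For the classical model this happens only in the plane. In dimension
$N\geq3$ it happens when the sensitivity grows like $\rho^{2/N}$, the borderline
power identified by Horstmann and Winkler \cite{HW}. Montaru \cite{Mo} proved that
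this power produces a critical mass for radial solutions in a ball, and constructed
self-similar solutions which collapse at the center. His analysis rests on the
reduction to a scalar equation and ends at the blow-up time. We address the three
questions for this critical growth, in any domain and for any mass.

\subsubsection{Mathematical formulation}

Let $N\geq3$ and $q=\frac2N$. Let $\Omega\subset\R^N$ be a smooth bounded connected
open set, with outer normal $\nu$. We study
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
\rho_t=\Delta\rho-\nabla\cdot\big(S(\rho)\nabla c\big) &\mbox{in }\Omega,\\
-\Delta c=\rho-\rb,\qquad \int_\Omega c=0 &\mbox{in }\Omega,\\
\partial_\nu\rho=\partial_\nu c=0 &\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\rho$ is the density of cells, $c$ is the signal, $M$ is the total mass and
$\rb=M/|\Omega|$. This is the system of J\"ager and Luckhaus \cite{JL} with a
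nonlinear sensitivity, as in \cite{DW}. The initial density $\rho_0\in C(\Ob)$ is
positive. We assume that $S\in C^\infty([0,\infty))$ and
\begin{equation}\label{hypS}
S(0)=0,\qquad S'>0\mbox{ on }[0,\infty),\qquad
S(s)=s^q\big(1+O(s^{-1/N})\big)\mbox{ as }s\to\infty.
\end{equation}
Two examples are the usual prototype $s(1+s)^{q-1}$ and the functions
$(s+\epsilon)^q-\epsilon^q$ which approximate the pure power in \cite{Mo}.

The relevant mass is that of the steady states of the pure power in $\R^N$. By
\cite[Section 2]{Mo} there is a continuous, radial, compactly supported function
$W\geq0$ such that
\begin{equation}\label{defW}
W(0)=1,\qquad \nabla W=W^q\nabla V,\qquad -\Delta V=W,\qquad V(\infty)=0.
\end{equation}
It is smooth with negative radial derivative where $0<W<1$. We set
$$M_c=\int_{\R^N}W.$$
This is the critical mass called $\overline M$ in \cite{Mo}.

\subsubsection{Solutions with aggregates}

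Let $G$ be the Neumann Green function of $\Omega$ with zero mean, and write
$G\mu=\int G(\cdot,y)\,d\mu(y)$. Let $\cT$ be the space of functions
$\phi\in C^\infty(\Ob)$ with $\partial_\nu\phi=0$. Since $S$ is sublinear, a Dirac
mass contributes to the signal but not to $S(\rho)$. This leads to the following
definitions.

\begin{Def}\label{defreg}
A regular solution on an interval $I$ is a weakly continuous family of measures of
mass $M$ on $\Ob$ of the form
$$\mu(t)=\rho(t)\,dx+\sum_{x\in A}m_x(t)\,\delta_x,\qquad m_x(t)>0,$$
where $A\subset\Ob$ is a finite, possibly empty set, such that:
\begin{itemize}
\item $\rho>0$, and $\rho$ and $1/\rho$ are bounded on compact subintervals of $I$;
\item with $c=G\mu$, for all $\phi\in\cT$ and in the sense of distributions,
\begin{equation}\label{weak}
\frac{d}{dt}\int\phi\,d\mu=\int_\Omega\rho\,\Delta\phi+S(\rho)\nabla c\cdot\nabla\phi .
\end{equation}
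\end{itemize}
The points of $A$ are called aggregates, and $\int_\Omega\rho$ is the free mass.
\end{Def}

When $A=\emptyset$ these are the classical solutions. No condition is imposed at the
aggregates. Taking them fixed is no restriction, since (\ref{weak}) forbids their
motion while $\rho$ is bounded (Remark \ref{immobile}).

\begin{Def}\label{defglob}
A global solution is a weakly continuous family $(\mu(t))_{t\geq0}$ with
$\mu(0)=\rho_0\,dx$, for which there are $n\geq0$ and
$0<T_1<\dots<T_n<T_{n+1}=\infty$ such that:
\begin{itemize}
\item $\mu$ is regular on $[0,T_1)$ and on each $(T_j,T_{j+1})$, where its set of
aggregates $A_j$ is the set of atoms of $\mu(T_j)$;
\item $t\mapsto\mu(t)(\{x\})$ is nondecreasing for every $x\in\Ob$;
\item $\rho$ is unbounded as $t\uparrow T_j$, for $1\leq j\leq n$.
\end{itemize}
We call $T_1,\dots,T_n$ the blow-up times.
\end{Def}

\subsection{Main results}

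The first theorem says that every blow-up is a collapse. It covers classical
solutions, and also later blow-ups, including those located at an existing aggregate.

\begin{thm}\label{thm_collapse}
Let $\mu$ be a regular solution on $[t_0,T)$ with $T<\infty$. Let $\mathcal B$ be the
set of points of $\Ob$ in no neighbourhood of which $\rho$ stays bounded as
$t\uparrow T$.
\begin{itemize}
\item[i)] The set $\mathcal B$ is finite. As $t\uparrow T$, $\mu(t)$ converges weakly
to a measure
$$\mu(T)=f\,dx+\sum_{x\in A\cup\mathcal B}m_x\,\delta_x,$$
where $f\in L^1(\Omega)$ is locally bounded outside $\mathcal B$ and $\inf f>0$.
\item[ii)] For every $x\in\mathcal B$,
$$m_x-\lim_{t\uparrow T}\mu(t)(\{x\})\ \geq\
\begin{cases}M_c&\mbox{if }x\in\Omega,\\ M_c/2&\mbox{if }x\in\partial\Omega.\end{cases}$$
\end{itemize}
\end{thm}

Our main result is that the evolution goes on through all the collapses.

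\begin{thm}\label{thm_global}
Let $\rho_0\in C(\Ob)$ be positive, of arbitrary mass $M$.
\begin{itemize}
\item[i)] There exists a global solution whose density is locally bounded outside the
half-lines $[T_j,\infty)\times A_j$.
\item[ii)] Every global solution has at most $2M/M_c$ blow-up times and at most
$2M/M_c$ aggregates.
\item[iii)] If two global solutions with datum $\rho_0$ are different, then the last
time up to which they agree is a blow-up time.
\end{itemize}
\end{thm}

Collapse does occur in every domain, and the threshold is $M_c/2$.

\begin{thm}\label{thm_mass}
If $M<M_c/2$, the classical solution is global and bounded. If $M>M_c/2$, the
positive data of mass $M$ which lead to blow-up contain a nonempty relatively open
set for the uniform norm.
\end{thm}

Finally, a single collapse is enough to empty the domain.

\begin{thm}\label{thm_large}
Let $\mu$ be a global solution with at least one blow-up time. Then $\rho(t)\to0$ in
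measure as $t\to\infty$, and exactly one of the following holds.
\begin{itemize}
\item[i)] $\|\rho(t)\|_\infty$ decays exponentially, and $\mu(t)$ converges in total
variation to a sum of Dirac masses on $A_n$ of total mass $M$.
\item[ii)] The free mass is at least $M_c/2$ at all times, and
$\|\rho(t)\|_\infty\to\infty$.
\end{itemize}
In particular i) holds if $M<M_c$.
\end{thm}

\subsection{Comments and related results}
\subsubsection{Description of the ideas of the proofs}

The main difficulty is to show that $\mu(t)$ has a limit at a blow-up time. With a
nonlinear sensitivity the attraction between two cells is not reciprocal. A cluster of
size $\lambda$ could therefore propel itself at speed $1/\lambda$, and sweep out a
continuum of blow-up points while it shrinks.

We exclude this by means of the free energy $F$ and its dissipation $D$. The density
is bounded below on bounded time intervals, so a cluster cannot be surrounded by
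vacuum. It pulls in the neighbouring cells, and this forces $D$ to be at least of the
order $\lambda^{2-N}$ of its internal energy. A Pohozaev identity localized around the
clusters then gives
$$|F|\leq C(1+D)^{\frac{N-2}{N-1}}.$$
On the other hand, because $S$ is sublinear, mass is transported at a rate at most
$C(1+D)^{1/N}$. The two bounds together show that $\mu$ is weakly H\"older continuous
in time with exponent $1/N$, however large $\rho$ is. When aggregates are present we
cut them out of the energy along an annulus of small mass. This annulus has to be
replaced only a bounded number of times.

The sharp masses come from a differential inequality for $\int(\rho-h)_+$, in which
the profile $W$ provides a supersolution. The aggregates enter this inequality with a
favourable sign, so it also allows us to restart after a collapse. For Theorem
\ref{thm_large} we show that a density which is not small in measure must give a fixed
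amount of mass to the aggregates.

Several tools are borrowed. A superlinear inequality between energy and dissipation
was used by Winkler \cite{Wi} to prove blow-up of radial solutions of the fully
parabolic system. Lemma \ref{smoothing} is a form of the symmetrization method of
D\'{\i}az and Nagai \cite{DN}. The merging of balls in Lemma \ref{poho} is familiar
from \cite{BBH}, and the logarithmic estimate in Section \ref{sec_large} goes back to
Nash \cite{Nash}.

\subsubsection{Open problems}
\begin{itemize}
\item[i)] We do not prove uniqueness across a blow-up time, where $f$ is only known to
be integrable. Nor do we prove that regularizations of (\ref{KS}) converge to our
solutions.
\item[ii)] We do not know whether case ii) of Theorem \ref{thm_large}, a further
concentration in infinite time, can occur.
\item[iii)] The system of \cite{Mo} has $S(s)=s^q$ and a Dirichlet condition for $c$.
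It is not covered here, because either change removes the lower bound on $\rho$.
\end{itemize}

\subsubsection{Comparison with the case $N=2$}

For $N=2$ and $S(s)=s$, collapsing solutions were constructed by Herrero and
Vel\'azquez \cite{HV}. The analogue of Theorem \ref{thm_collapse} for the first
blow-up is due to Senba and Suzuki \cite{SS}, and we follow their scheme of combining
continuity in time with regularity for small local mass. Continuations beyond blow-up
were studied in \cite{Po,Ve,DS,LSV}; see also \cite{Bl}, where the final absorption of
all the mass is raised as a question. The rigorous nonradial results among these
symmetrize the double integral $\int\rho\nabla c\cdot\nabla\phi$, which requires $S$
to be linear. In the plane the Dirac masses move, and the weak formulation involves a
defect measure. Here they are at rest and (\ref{weak}) has no additional term.

\subsubsection{Related literature in higher dimension}

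Radial blow-up for quasilinear versions of (\ref{KS}) with supercritical exponents is
proved in \cite{CW,DW}. The other mass-critical model in dimension $N\geq3$ has porous
medium diffusion and linear sensitivity \cite{BCL}. Its blow-up set was studied by
Sugiyama \cite{Su} and by Suzuki and Takahashi \cite{ST}. The work closest to Theorems
\ref{thm_global} and \ref{thm_large} is that of Fl\"uchter \cite{Fl}. He treats radial
solutions of (\ref{KS}) in a ball with $S(s)=s$, a supercritical case, and constructs
a minimal continuation. Its Dirac mass at the center grows continuously from zero and
absorbs all the mass. His proofs use the scalar equation for the radial mass function.

\section{Regular solutions}
\subsection{Notation and potential estimates}

We write $B_r(x)$ for the intersection of a ball with $\Ob$, and $r_0$ for a small
radius depending only on $\Omega$. Constants $C$ may depend on $N,\Omega,S$ and $M$.
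By (\ref{hypS}) we have $S(s)\leq Cs^q$ and $S(s)\leq Ls$ for all $s\geq0$, with some
$L>0$. We use the classical bounds (see \cite[Appendix A]{DRW})
\begin{equation}\label{green}
C^{-1}|x-y|^{2-N}-C\leq G(x,y)\leq C|x-y|^{2-N},\qquad |\nabla_xG(x,y)|\leq C|x-y|^{1-N}.
\end{equation}
Let $0\leq f\leq b^N$ with $\int f\leq M$, and let $\mu\geq0$ have mass $M$. Splitting
the integrals at $|x-y|=1/b$ gives
\begin{equation}\label{pot}
|Gf|\leq Cb^{N-2},\qquad |\nabla Gf|\leq Cb^{N-1},\qquad
\int_\Omega S(f)\,|\nabla G\mu|\leq Cb .
\end{equation}
For the last bound, apply H\"older's inequality to the outer part of
$\int f^q|x-y|^{1-N}dx$. For $f\geq0$, the Hardy-Littlewood-Sobolev and H\"older
inequalities give
\begin{equation}\label{HLS}
\big\||x|^{1-N}*f\big\|_2^2=C\iint\frac{f(x)f(y)}{|x-y|^{N-2}}\,dx\,dy
\leq C\|f\|_1^q\int f^{2-q}.
\end{equation}

Given a finite set $A\neq\emptyset$, we define a regularized distance to $A$ by
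$$d=\Big(C_0+\sum_{x\in A}G(\cdot,x)\Big)^{-1/(N-2)},$$
with $C_0$ so large that the bracket is at least $1$. Then $d$ is comparable to
${\rm dist}(\cdot,A)$, and outside $A$ we have $|\nabla d|\leq C$,
$|\Delta d|\leq C/d$ and $\partial_\nu d=0$. Near $x\in A$ we also have
$|\nabla G(\cdot,x)|\geq C^{-1}d^{1-N}$. Indeed, any limit of rescalings of
$G(\cdot,x)$ is harmonic in the punctured space, after reflection if
$x\in\partial\Omega$. It is comparable to $|y|^{2-N}$, hence is a multiple of it. For
a regular solution, $\nabla c=m_x\nabla G(\cdot,x)+O(1)$ near $x$, and $m_x$ is
continuous. Therefore, on compact time intervals,
\begin{equation}\label{inward}
\nabla c\cdot\nabla d\leq-C^{-1}d^{1-N}\quad\mbox{near }A,
\end{equation}
with a constant depending on the solution.

Fix a smooth nondecreasing $\zeta$ equal to $0$ on $[0,\frac12]$ and to $1$ on
$[1,\infty)$, and set $\zeta_r=\zeta(d/r)$. Then $\zeta_r\in\cT$ and
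$\|\Delta\zeta_r\|_1\leq Cr^{N-2}$. If $A=\emptyset$ we set $d=\infty$ and
$\zeta_r=1$.

By (\ref{weak}) and (\ref{pot}), the functions $t\mapsto\int\phi\,d\mu$ are locally
Lipschitz. Local elliptic and parabolic regularity then show that
$\rho\in C(I;L^1(\Omega))$, and that $\rho$ is a classical solution outside $A$ at
interior times.

\subsection{The aggregates act as sinks}

\begin{lem}\label{sink}
Let $\mu$ be a regular solution on $[t_0,t_1]$ and let $m=\sum_xm_x$. Define the
measure $\pi_r=-\nabla c\cdot\nabla\zeta_r\,dx\,dt$ on $[t_0,t_1]\times\Omega$.
\begin{itemize}
\item[i)] For small $r$ we have $\pi_r\geq0$. Each $m_x$ is nondecreasing, and as
$r\to0$
$$\int d\pi_r\to\int_{t_0}^{t_1}m\,dt,\qquad \int S(\rho)\,d\pi_r\to m(t_1)-m(t_0).$$
\item[ii)] Let $\eta$ be convex, $C^1$ and piecewise $C^2$ on $(0,\infty)$, with
$\eta(h)=\eta'(h)=0$ for some $h\in[0,\infty]$. Set $H(s)=\int_h^s\eta'S'\geq0$ and
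$\Gamma(s)=\int_h^s\eta''S$. Then
\begin{equation}\label{casimir}
\Big[\int_\Omega\eta(\rho)\Big]_{t_0}^{t_1}+\iint\eta''(\rho)|\nabla\rho|^2
+\limsup_{r\to0}\int H(\rho)\,d\pi_r\leq\iint\Gamma(\rho)(\rho-\rb).
\end{equation}
\item[iii)] $\rho(t)\geq e^{-L\rb\,(t-t_0)}\inf\rho(t_0)$.
\end{itemize}
\end{lem}

\pf i) The sign follows from (\ref{inward}). Next,
$-\int\nabla c\cdot\nabla\zeta_r=\int\zeta_r(\rb-\rho)\to m(t)$. The other claims
follow from (\ref{weak}), with $\phi$ equal to $1-\zeta_r$ near $x$ and to $0$
elsewhere.

ii) We have $\Gamma=\eta'S-H$. Hence, outside $A$,
$$\eta(\rho)_t-\Delta\eta(\rho)+\eta''(\rho)|\nabla\rho|^2
+\nabla\cdot\big(H(\rho)\nabla c\big)=\Gamma(\rho)(\rho-\rb).$$
Multiply by $\zeta_r$, integrate, and let $r\to0$.

iii) Take $\eta(s)=s^{-p}$ and $h=\infty$. Then $0\leq-\Gamma\leq L(p+1)\eta$, so
$\frac d{dt}\int\rho^{-p}\leq L\rb(p+1)\int\rho^{-p}$. Integrate and let
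$p\to\infty$. \cqfd

In particular $\rho(t)\in H^1(\Omega)$ for almost every $t$, since points are
removable.

\begin{rmq}\label{immobile}
Suppose that a weakly continuous $\mu$ satisfies (\ref{weak}) with a bounded density
and an arbitrary singular part. Test with $1-\zeta_r$, built from $A=\{x\}$. By
(\ref{green}), $\int|\nabla c||\nabla\zeta_r|$ is bounded, and its upper limit is at
most $C\mu(\{x\})$. Hence $|\frac d{dt}\mu(\{x\})|\leq C\mu(\{x\})$. So atoms cannot
appear, disappear or move while the density is bounded.
\end{rmq}

\subsection{Two smoothing estimates}

Let $V_N$ be the volume of the unit ball, and set
$I_\theta(a)=N(\theta V_N)^{1/N}a^{1-1/N}$. The isoperimetric inequality
\begin{equation}\label{iso}
{\rm Per}(E;\Omega)\geq I_\theta(|E|)
\end{equation}
holds with $\theta=1$ if $\overline E\subset\Omega$. For each $\theta<\frac12$ it holds
for all $E\subset\Omega$ of sufficiently small measure \cite[Proposition 2.1]{BR}.

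\begin{lem}\label{smoothing}
Let $\mu$ be a regular solution on $(t_0,t_1)$. Let $O\subset\Ob$ be relatively open,
and suppose that $\rho\leq h_0$ in a fixed neighbourhood of its relative boundary,
where $h_0>0$. Let $0<\theta'<\theta\leq1$ and $0<\beta<1$. Assume that, for all $t$:
\begin{itemize}
\item[a)] the sets $O\cap\{\rho(t)>h\}$ with $h\geq h_0$ satisfy (\ref{iso});
\item[b)] $\kappa:=(\theta/\theta')^q-\sup_{h\geq h_0}h^{-q}S(h)>0$;
\item[c)] $\int_O(\rho(t)-h_0)_+\leq\beta\theta'M_c$.
\end{itemize}
Then $\rho(t)\leq\max\{C_\beta h_0,\;C_N(\kappa(t-t_0))^{-N/2}\}$ in $O$.
\end{lem}

\pf \underline{First step: a differential inequality.} Let
$k(t,h)=\int_O(\rho(t)-h)_+$ for $h\geq h_0$. This function is continuous, and convex
in $h$. Moreover $-k_h=|O\cap\{\rho>h\}|$ and $k-hk_h=\int_{O\cap\{\rho>h\}}\rho$.

Apply (\ref{casimir}) with $\eta=0$ on $[0,h_0]$ and $\eta''$ a nonnegative test
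function on $(h_0,\infty)$. The integrals may be restricted to $O$, because
$\eta(\rho)$ vanishes near its relative boundary. For any constant $g\geq0$ we have
$-|\nabla\rho|^2\leq g^2-2g|\nabla\rho|$. The coarea formula and a) then give, in the
sense of distributions,
\begin{equation}\label{kineq}
k_t\leq g^2k_{hh}-2g\,I_\theta(-k_h)+S(h)(k-hk_h).
\end{equation}

\step{Second step: a supersolution.} Let $K(z)=\int_{\R^N}(W-z)_+$ and $Q=K-zK'$. The
function $K$ is $C^1$, equals $M_c$ at $0$, vanishes for $z\geq1$, and is smooth with
$K''>0$ on $(0,1)$. On the sphere $\{W=z\}$, (\ref{defW}) gives
$\int|\nabla W|=z^qQ$, while $\int|\nabla W|^{-1}=K''$. Hence
\begin{equation}\label{Keq}
I_1(-K')^2/K''=z^qQ\quad\mbox{on }(0,1).
\end{equation}
Since $Q\geq z|K'|$, $Q$ is positive and nonincreasing, and $K'$ is bounded, there is
$\gamma=\gamma(N)>0$ such that $\frac N2\gamma\,z|K'|\leq z^qQ$ on $(0,1)$.

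Define $z_0$ by $K(z_0)=\beta M_c$. Fix $t_0<s<s'<t_1$, and a number $h_1>h_0$ which
bounds $\rho$ on $[s,s']$. Let $\lambda(t)^2$ be positive, affine and increasing on
$[s,s']$, with
$$\lambda(s)^Nh_1\leq z_0,\qquad
\lambda(s')^2=\min\{(z_0/h_0)^q,\ \gamma\kappa(s'-s)\}.$$
Set $z=\lambda^Nh$ and $\overline k(t,h)=\theta'K(z)$. Where $z<1$, (\ref{Keq}), b)
and the choice of $\gamma$ give
\begin{equation}\label{ksuper}
-\frac{I_\theta(-\overline k_h)^2}{\overline k_{hh}}+S(h)(\overline k-h\overline k_h)
\leq-\kappa\theta'h^qQ(z)\leq\overline k_t .
\end{equation}

\step{Last step: comparison.} By c), $k\leq\overline k$ on the parabolic boundary of
$[s,s']\times[h_0,h_1]$. Let $\ell>S(h_1)$ and $\epsilon>0$. Suppose that $k$ touches
$\overline k+\epsilon e^{\ell t}$ for the first time at $(t_*,h_*)$.

The convex function $k(t_*,\cdot)$ is touched from above, so it is differentiable at
$h_*$ with $k_h=\overline k_h$. As $k>0$ there, this derivative is negative, and so
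$z<1$. By continuity and convexity, $k_h(t,h)\to\overline k_h(t_*,h_*)$ as
$(t,h)\to(t_*,h_*)$. Thus the last two terms of (\ref{kineq}) are continuous at this
point. A continuous distributional subsolution of a heat equation with constant
coefficients is a viscosity subsolution. Hence (\ref{kineq}) holds at $(t_*,h_*)$ for
the touching function. Choosing $g=I_\theta(-\overline k_h)/\overline k_{hh}$ and using
(\ref{ksuper}), we get $\ell\leq S(h_*)$, a contradiction.

So $k\leq\overline k$, which implies $\rho(s')\leq\lambda(s')^{-N}$ in $O$. It remains
to let $s\to t_0$. \cqfd

Since $|\{\rho>h_0\}|\leq M/h_0$ and $h^{-q}S(h)\to1$, taking $h_0$ large gives the
following consequence.

\begin{cor}\label{sharp}
Let $\mu$ be regular on $[t_0,t_1)$, with $t_1\leq\infty$, and let $\rho$ be bounded
near the relative boundary of $O$, uniformly in time. Assume that
$\sup_t\int_O\rho<M_c/2$, or that $\overline O\subset\Omega$ and
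$\sup_t\int_O\rho<M_c$. Then $\rho$ is bounded on $[t_0,t_1)\times O$.
\end{cor}

The next estimate is not sharp, but it needs no information on a lateral boundary.

\begin{lem}\label{epsreg}
There is $\epsilon_0>0$ with the following property. Let $r\leq r_0$, and let
$\rho\geq0$ be continuous on $[t_0,t_1]\times\overline{B_r(x_0)}$. Suppose that it
solves there the first equation of (\ref{KS}), with its boundary condition and with
$c=G\mu$, where $\mu(t)\geq0$ has mass $M$ and equals $\rho\,dx$ on $B_r(x_0)$. If
$\int_{B_r(x_0)}\rho(t)\leq\epsilon_0$ for all $t$, then
$$\rho(t)\leq Cr^{-N}+C\min\Big\{(t-t_0)^{-N/2},\ \sup_{B_r(x_0)}\rho(t_0)\Big\}
\quad\mbox{in }B_{r/2}(x_0).$$
\end{lem}

\pf Let $\delta=\min\{r-|x-x_0|,\sqrt{t-t_0}\}$. Let $(t,x)$ maximize $\delta^N\rho$,
and set $\lambda=\rho(t,x)^{-1/N}$. Suppose that $\lambda\leq\delta(t,x)/4$. Then
$\rho\leq2^N\lambda^{-N}$ on $[t-\lambda^2,t]\times B_{2\lambda}(x)$. By (\ref{green})
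and (\ref{pot}), $S(\rho)|\nabla c|\leq C\lambda^{-N-1}$ on
$[t-\lambda^2,t]\times B_\lambda(x)$.

We apply the local maximum estimate for the heat equation with a bounded flux and a
conormal boundary condition \cite[Chapter VI]{Li}, on a cylinder of radius
$\vartheta\lambda$ with $\vartheta\leq1$. It gives
$$\lambda^{-N}\leq C(\vartheta\lambda)^{-N}\epsilon_0+C\vartheta\lambda\cdot\lambda^{-N-1}.$$
If we fix $\vartheta$ and then $\epsilon_0$ small enough, the right side is at most
$\frac12\lambda^{-N}$, which is absurd. So $\delta^N\rho\leq4^N$, and this is the
first bound.

For the second bound, take $\delta=r-|x-x_0|$ and cut the cylinders at $t_0$. The
local estimate gains the term $C\sup\rho(t_0)$. At the maximum point we then have
either $\delta^N\rho\leq4^N$ or $\rho\leq C\sup\rho(t_0)$. \cqfd

\section{Motion of concentrated mass and collapse}
\subsection{A localized Pohozaev inequality}

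Define $\Psi$ and $P$ by $\Psi''=1/S$, $\Psi(1)=\Psi'(1)=0$, and $P'(s)=s/S(s)$,
$P(0)=0$. The free energy is
$$\cF[\sigma]=\int_\Omega\Psi(\sigma)-\frac12\int_\Omega|\nabla G\sigma|^2 .$$
Set $\alpha=\frac{N-2}{N-1}$. By (\ref{hypS}), $1/S(s)=s^{-q}+O(s^{-3/N})$ at infinity.
Since $\alpha(1-q)>1-\frac3N$, we obtain
\begin{equation}\label{PPsi}
C^{-1}s^{2-q}\leq P(s)\leq C(s+s^{2-q}),\qquad
|NP(s)-(N-2)\Psi(s)|\leq C\big(1+s^{1+\alpha(1-q)}\big).
\end{equation}

\begin{lem}\label{poho}
Let $0\leq\sigma\in C^1(\Ob)$ with $\int\sigma\leq M$. Set
$$\mathbf f=\nabla P(\sigma)-\sigma\nabla G\sigma,\qquad
\Lambda=1+\int_\Omega\sigma^{2-q}+\int_\Omega|\mathbf f| .$$
Then $|\cF[\sigma]|\leq C\Lambda^\alpha$.
\end{lem}

\pf In this proof $c=G\sigma$. Consider the stress tensor
$$\mathbb T=\Big(P(\sigma)-\tfrac12|\nabla c|^2\Big){\rm Id}+\nabla c\otimes\nabla c .$$
Its trace is $NP(\sigma)-\frac{N-2}2|\nabla c|^2$. By (\ref{PPsi}) and H\"older's
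inequality, $\int{\rm tr}\,\mathbb T$ differs from $(N-2)\cF[\sigma]$ by at most
$C\Lambda^\alpha$. It therefore suffices to prove, for all $R$ below a fixed $R_0$,
\begin{equation}\label{goal}
\Big|\int_\Omega{\rm tr}\,\mathbb T\Big|\leq C(R\Lambda+R^{2-N}),
\end{equation}
and to take $R=R_0\Lambda^{-1/(N-1)}$.

Note that $\nabla\cdot\mathbb T=\mathbf f+\overline\sigma\nabla c$, where
$\overline\sigma$ is the mean of $\sigma$. Hence, by (\ref{green}) and (\ref{HLS}),
$$\|\mathbb T\|_1+\|\nabla\cdot\mathbb T\|_1\leq C\Lambda .$$
For a small fixed $\epsilon$, let $X=\{x\in\Ob:\int_{B_R(x)}\sigma>\epsilon\}$, and let
$X'$ be the $R$-neighbourhood of $X$.

\step{First step: the stress outside $X'$.} Let $x\notin X$. Set
$$m=\int_{B_R(x)}\sigma,\qquad \psi(y)=(1-|y-x|/R)_+,\qquad Y=\int\psi^N\sigma^2 .$$
Apply the Sobolev inequality $\|u\|_{N/(N-1)}\leq C\|\nabla u\|_1$ to
$u=\psi^{N-1}P(\sigma)$, which has small support. Since
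$\int\psi^{N-2}\sigma^{2-q}\leq m^qY^{1-q}$, we get
$$Y^{1-1/N}\leq C\int_{B_R(x)}|\mathbf f|+C\int\psi^{N-1}\sigma|\nabla c|
+\frac CR\big(m+m^qY^{1-q}\big).$$
The middle integral is at most
$C\iint\psi(y)^{N-1}\sigma(y)\sigma(y')|y-y'|^{1-N}$. Where $\psi(y)>2\psi(y')$ we
have $\psi(y)\leq2|y-y'|/R$, so this region contributes at most $CR^{1-N}m$. By the
Hardy-Littlewood-Sobolev and H\"older inequalities, the other region contributes at
most
$$C\big\|\psi^{(N-1)/2}\sigma\big\|_{2N/(N+1)}^2\leq Cm^qY^{1-1/N}.$$
We fix $\epsilon$ so that this term is absorbed, and we treat the last term by Young's
inequality. Thus $Y^{1-1/N}\leq C\int_{B_R(x)}|\mathbf f|+CR^{1-N}m$.

By H\"older's inequality, $\int_{B_{R/2}(x)}\sigma^{2-q}\leq CRY^{1-1/N}$. Summing
over a maximal $R/2$-separated subset of $\Ob\setminus X$, we find
$$\int_{\Omega\setminus X}\sigma^{2-q}\leq C(R\Lambda+R^{2-N}).$$
Outside $X'$ we have
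$$|\nabla c|\leq C|y|^{1-N}*(\sigma\mathbf 1_{\Omega\setminus X})
+C\big(|y|^{1-N}\mathbf 1_{|y|\geq R}\big)*\sigma .$$
We estimate these two terms in $L^2$, by (\ref{HLS}) and by Young's convolution
inequality respectively. Altogether,
\begin{equation}\label{outside}
\int_{\Omega\setminus X'}|\mathbb T|\leq C(R\Lambda+R^{2-N}).
\end{equation}

\step{Second step: a vector field which dilates $X'$.} A maximal $2R$-separated subset
$\{y_j\}$ of $X$ has at most $M/\epsilon$ points, and the balls $B_r(y_j)$ with $r=3R$
cover $X'$. If two centers are closer than $4r$, discard one of them. If an interior
center is closer than $2r$ to $\partial\Omega$, move it to the nearest boundary point.
After each operation replace $r$ by $5r$. After at most $2M/\epsilon$ operations we
obtain a cover of $X'$ with $R\leq r\leq CR$. The balls $B_{2r}(y_j)$ are disjoint,
and each is either contained in $\Omega$ or centered on $\partial\Omega$.

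For an interior center let $\xi_j=x-y_j$. For a boundary center let
$\xi_j=(D\Phi)^{-1}\Phi$, where the chart $\Phi$ flattens $\partial\Omega$ and
$\Phi(y_j)=0$. This field is tangent to $\partial\Omega$, and
$D\xi_j={\rm Id}+O(|x-y_j|)$. Cut off each $\xi_j$ between the radii $r$ and $2r$, and
let $\xi$ be the sum. Then
$$|\xi|\leq CR,\qquad |D\xi|\leq C,\qquad |D\xi-{\rm Id}|\leq CR\ \mbox{ on }X'.$$
On $\partial\Omega$ we have $\mathbb T\nu\cdot\xi=0$. Hence
$|\int\mathbb T:D\xi|\leq\|\xi\|_\infty\|\nabla\cdot\mathbb T\|_1\leq CR\Lambda$.
The difference $\int\mathbb T:({\rm Id}-D\xi)$ is bounded by $CR\Lambda$ on $X'$, and
by (\ref{outside}) elsewhere. This proves (\ref{goal}). \cqfd

\subsection{A H\"older estimate in time}

The following proposition is the key estimate of the paper. Its constant does not
depend on any upper bound for $\rho$.

\begin{propo}\label{holder}
Let $\mu$ be a regular solution on $[t_0,t_1]$, with $t_1-t_0\leq1$ and
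$\rho\geq\underline\rho>0$. Let $r>0$ be small, and assume that
\begin{equation}\label{gap}
\int_{\{r/4\leq d\leq2r\}}\rho(t)\leq\epsilon_0\quad\mbox{for all }t\in[t_0,t_1].
\end{equation}
Then, for every $\phi\in\cT$ with $\nabla\phi=0$ on $\{d\leq r\}$,
$$\Big|\int\phi\,d\mu(t_1)-\int\phi\,d\mu(t_0)\Big|
\leq C(\underline\rho,A,r,\phi)\,(t_1-t_0)^{1/N}.$$
If $A=\emptyset$, the conditions involving $d$ are void, and in addition
\begin{equation}\label{Fbound}
|\cF[\rho(t)]|\leq C(\underline\rho)\min\{t-t_0,\,t_1-t\}^{2-N}.
\end{equation}
\end{propo}

\pf Constants may now depend on $\underline\rho,A,r$ and $\phi$. Set
$$b=(t-t_0)^{-1/2}\geq1,\qquad\chi=\zeta_r,\qquad\sigma=\chi^2\rho,\qquad
c_\sigma=G\sigma,\qquad v=\Psi'(\rho).$$
Let $J=\nabla\rho-S(\rho)\nabla c=S(\rho)\nabla(v-c)$, and define
$$F=\int\chi^2\Psi(\rho)-\frac12\int|\nabla c_\sigma|^2,\qquad
D=\int\chi^2\frac{|J|^2}{S(\rho)},\qquad \cD=D+b^{2N-2}.$$
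By (\ref{gap}) and Lemma \ref{epsreg}, $\rho\leq Cb^N$ on $\{r/3\leq d\leq3r/2\}$. The
measure $\mu-\sigma\,dx$ is supported in $\{d\leq r\}$, and $\sigma$ is supported in
$\{d\geq r/2\}$. With $Z=\{r/2\leq d\leq r\}$, (\ref{green}) and (\ref{pot}) therefore
give
\begin{equation}\label{cut}
\begin{array}{ll}
|\nabla(c-c_\sigma)|\leq Cb^{N-1}&\mbox{on }\{d\geq r/2\},\\
|c_\sigma|+|\nabla c_\sigma|\leq Cb^{N-1}&\mbox{on }\{d\leq r\},\\
|v|+\rho^{1-q}\leq Cb^{N-2}&\mbox{on }Z.
\end{array}
\end{equation}

\step{First step: the energy inequality.} Since $\rho_t=\nabla\cdot J$,
$$F'=\int\chi^2(v-c_\sigma)\,\nabla\cdot J
=-D-\int\chi J\cdot\big(\chi\nabla(c-c_\sigma)+2(v-c_\sigma)\nabla\chi\big).$$
We have $\int\chi|J|\leq\sqrt D\,(\int S(\rho))^{1/2}\leq C\sqrt D$. So (\ref{cut})
yields
\begin{equation}\label{energy}
F'\leq-\tfrac12\cD+C(t-t_0)^{1-N}.
\end{equation}
If $A=\emptyset$, then $F=\cF[\rho]$ and $F'=-D$.

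\step{Second step: concentration forces dissipation.} We claim that
\begin{equation}\label{accretion}
U:=\int\sigma^{2-q}\leq C\cD .
\end{equation}
Let $p=\frac N{N-2}$ and $w=\chi^2v-c_\sigma$. Then
$$\nabla w=\chi^2\Big(\frac J{S(\rho)}+\nabla(c-c_\sigma)\Big)+2\chi v\nabla\chi
-(1-\chi^2)\nabla c_\sigma .$$
The lower bound on $\rho$ gives $\int\chi^2|J|^2/S(\rho)^2\leq D/S(\underline\rho)$.
It also gives $|v|\leq C(1+\rho^{1-q})$, hence $\|v\|_p\leq C$ and $\|w\|_1\leq C$. By
(\ref{cut}) and the Sobolev inequality,
\begin{equation}\label{wbound}
\|\nabla w\|_2^2+\|w\|_{2p}^2\leq C\cD .
\end{equation}
Let $E=\int|\nabla c_\sigma|^2=\int\sigma c_\sigma$. We use
$\rho v\geq C^{-1}\rho^{2-q}-C$ where $\chi=1$, and (\ref{cut}) on $Z$. This gives
\begin{equation}\label{UE}
C^{-1}U-Cb^{N-2}\leq\int\sigma\chi^2v
=E+\int\nabla c_\sigma\cdot\nabla w+\overline\sigma\int w\leq2E+C\cD .
\end{equation}

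Let $\delta>0$, $\ell>1$ and $R=r_0\ell^{-1}\cD^{-1/(N-2)}$. Suppose that
$\int_{B_R(x)}\sigma>\delta$ for some $x\in\Ob$. By (\ref{green}),
$c_\sigma(y)\geq C^{-1}\delta|y-x|^{2-N}-C$ for $|y-x|\geq R$. The interior cone
condition and (\ref{wbound}) then give
$$C^{-1}\delta(\log\ell)^{1/p}-C\leq\|c_\sigma\|_{L^p(B_{\ell R}(x))}
\leq\|v\|_p+C(\ell R)^{\frac{N-2}2}\|w\|_{2p}\leq C,$$
with constants independent of $\delta$ and $\ell$. This is impossible if
$\ell=\ell(\delta)$ is large enough. For that choice, every ball of radius $R$ has
$\sigma$-mass at most $\delta$.

Now split $E=\iint G(x,y)\sigma(x)\sigma(y)$ at $|x-y|=R$. For the near part, apply
(\ref{HLS}) on a family of balls of radius $2R$ with bounded overlap. We obtain
$$E\leq C\delta^qU+CR^{2-N}\leq C\delta^qU+C_\delta\cD .$$
For small $\delta$, this and (\ref{UE}) prove (\ref{accretion}).

\step{Third step: energy against dissipation.} We apply Lemma \ref{poho} to $\sigma$.
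On $\{d\geq r\}$ we have $\mathbf f=\rho J/S(\rho)+\rho\nabla(c-c_\sigma)$ and
$\rho^2/S(\rho)\leq C(\rho+\rho^{2-q})$. So
$$\int_{\{d\geq r\}}|\mathbf f|\leq C\sqrt{D(1+U)}+Cb^{N-1}\leq C\cD .$$
On $Z$ we have $P'(\sigma)\leq Cb^{N-2}$ and
$|\nabla\sigma|\leq\chi|J|+S(\rho)|\nabla c|+C\rho$. So
$$\int_Z|\mathbf f|\leq Cb^{N-2}\big(\sqrt D+b^{N-1}\big)\leq C\cD .$$
Thus $\Lambda\leq C\cD$. Also $|F-\cF[\sigma]|\leq Cb^{N-2}$ by (\ref{cut}). We
conclude that
\begin{equation}\label{loja}
|F|\leq C\cD^{\frac{N-2}{N-1}} .
\end{equation}

\step{Fourth step: integration in time.} Fix $t$, and let
$\tau=\min\{t-t_0,t_1-t\}$. On $[t-\frac\tau2,t+\frac\tau2]$, (\ref{energy}) and
(\ref{loja}) give
$$F'\leq-C^{-1}|F|^{\frac{N-1}{N-2}}+C\tau^{1-N}.$$
Suppose that $|F(t)|\tau^{N-2}$ exceeds a large constant. Then the last term is
absorbed, and $F$ becomes infinite within a time $\tau/2$: forward if $F(t)<0$, and
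backward if $F(t)>0$. Hence $|F(t)|\leq C\tau^{2-N}$, which includes (\ref{Fbound}).

By (\ref{energy}), the integral of $\cD$ over $[t-\frac\tau2,t+\frac\tau2]$ is then at
most $C\tau^{2-N}$. By H\"older's inequality, that of $\cD^{1/N}$ is at most
$C\tau^{1-\frac1N}\tau^{\frac{2-N}N}=C\tau^{1/N}$. Summing over dyadic values of
$\tau$, we get
\begin{equation}\label{intD}
\int_{t_0}^{t_1}\cD^{1/N}dt\leq C(t_1-t_0)^{1/N}.
\end{equation}

\step{Last step: the flux.} At a fixed time, take $h=\cD$ and write
$$\frac d{dt}\int\phi\,d\mu=-\int_{\{\rho>h\}}J\cdot\nabla\phi+\int\min(\rho,h)\Delta\phi
+\int_{\{\rho\leq h\}}S(\rho)\nabla c\cdot\nabla\phi .$$
We have $\chi=1$ on the support of $\nabla\phi$, and
$\int_{\{\rho>h\}}S(\rho)\leq Ch^{q-1}$. So the first term is at most
$C\sqrt{Dh^{q-1}}\leq C\cD^{1/N}$ in absolute value. The second term is bounded. The
third is at most $Ch^{1/N}$ by (\ref{pot}). The result follows from (\ref{intD}).
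\cqfd

\subsection{Collapse: proof of Theorem \ref{thm_collapse}}

By Lemma \ref{sink}, $\rho$ has a positive lower bound on $[t_0,T)$.

\step{First step: the weak limit.} The functions $\phi\in\cT$ which are constant near
each point of $A$ are dense in $C(\Ob)$. So it suffices to show that
$t\mapsto\int\phi\,d\mu(t)$ is uniformly continuous for such $\phi$. If $A=\emptyset$,
this is Proposition \ref{holder}.

Otherwise, let $\nabla\phi=0$ on $\{d\leq r\}$. Set $r_j=2^{-j}r$ and
$Y_j(t)=\int\zeta_{r_j}\rho(t)$. These numbers lie in $[0,M]$ and are nondecreasing in
$j$. The inequality $Y_{j+2}-Y_{j-2}\leq\epsilon_0$ implies (\ref{gap}) with radius
$r_j$.

Fix an integer $n>3M/\epsilon_0$, and let $s<t<T$ with $t-s$ small. Start from $s_0=s$
and $j_0=0$. Given $s_l<t$ and $j_l$, the pigeonhole principle provides
$j=j_{l+1}\in\{j_l+4,j_l+8,\dots,j_l+4n\}$ such that
$Y_{j+2}-Y_{j-2}\leq\epsilon_0/3$ at time $s_l$. Let $s_{l+1}$ be the first later time
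at which this difference equals $\epsilon_0$, or $s_{l+1}=t$ if there is none before
$t$.

Proposition \ref{holder} applies on $[s_l,s_{l+1}]$ with radius $r_j$, both to $\phi$
and to $\zeta_{r_{j-2}}$. For $l<n$ only the indices $j\leq4n^2$ occur, so the
constants do not depend on $s$ and $t$. If $t-s$ is small enough, $Y_{j-2}$ therefore
varies by at most $\epsilon_0/3$ on this interval. Whenever $s_{l+1}<t$, we deduce
$$Y_{j_{l+1}+2}(s_{l+1})\geq\tfrac23\epsilon_0+Y_{j_{l+1}-2}(s_l)
\geq\tfrac23\epsilon_0+Y_{j_l+2}(s_l).$$
This cannot happen $n$ times. So $t$ is reached in at most $n$ steps, and
$$\Big|\int\phi\,d\mu(t)-\int\phi\,d\mu(s)\Big|\leq Cn(t-s)^{1/N}.$$
Hence the limit $\mu(T)$ exists.

\step{Second step: the blow-up set.} Let $x\notin A$ with $\mu(T)(\{x\})<\epsilon_0$.
A small closed ball around $x$ has $\mu(t)$-mass less than $\epsilon_0$ for all $t$
near $T$. By Lemma \ref{epsreg}, $x\notin\mathcal B$. Thus $\mathcal B$ is finite, and
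i) follows.

\step{Last step: the masses.} Suppose that ii) fails at some $x\in\mathcal B$. Let $O$
be a small ball around $x$ whose closure contains no other point of $A\cup\mathcal B$.
Then $\rho$ is bounded near the relative boundary of $O$, and
$$\limsup_{t\uparrow T}\int_O\rho(t)\leq\mu(T)(\overline O)-\lim_{t\uparrow T}\mu(t)(\{x\}).$$
If $O$ is small, the right side is less than $M_c$ for $x\in\Omega$, and less than
$M_c/2$ for $x\in\partial\Omega$. Corollary \ref{sharp} shows that
$x\notin\mathcal B$, a contradiction. \cqfd

\section{Continuation beyond blow-up}
\subsection{Restarting from a collapsed state}

\begin{propo}\label{restart}
Let $\mu_0=f\,dx+\sum_{x\in A}m_x^0\delta_x$ have mass $M$, with $A$ finite,
$m_x^0>0$, $f\in L^1(\Omega)$ and $\inf f>0$. There are $\tau>0$ and a regular
solution on $(0,\tau]$, with set of aggregates $A$, such that $m_x(t)\geq m_x^0$ and
$\mu(t)\to\mu_0$ weakly as $t\downarrow0$. Moreover:
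\begin{itemize}
\item[i)] If $f$ is bounded, the solution is regular on $[0,\tau]$, and $\tau$ depends
only on an upper bound for $f$.
\item[ii)] If $f$ is locally bounded outside $A$, then $\rho$ is locally bounded on
$[0,\tau]\times(\Ob\setminus A)$.
\end{itemize}
\end{propo}

\pf Let $f_n=e^{\Delta/n}f$, using the Neumann heat semigroup. Let $\omega_n^0\geq0$
be smooth, supported in $\bigcup_{x\in A}B_{1/n}(x)$, and of mass $m_x^0$ near $x$. We
solve
$$\rho_t=\Delta\rho-\nabla\cdot\big(S(\rho)\nabla c\big)-S(\rho)\omega,\qquad
\omega_t=S(\rho)\omega,\qquad c=G(\rho+\omega),$$
with $\partial_\nu\rho=0$ and data $(f_n,\omega_n^0)$. The usual contraction argument
in $C(\Ob)^2$ gives a classical solution $(\rho_n,\omega_n)$, which exists as long as
$\rho_n$ is bounded. The function $\omega_n$ keeps its support and is nondecreasing in
time. The measure $\mu_n=(\rho_n+\omega_n)\,dx$ satisfies (\ref{weak}), with $\rho_n$
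on the right side.

The first equation can be written
$$\rho_t=\Delta\rho-S'(\rho)\nabla c\cdot\nabla\rho+S(\rho)(\rho-\rb).$$
So $\rho_n\geq e^{-L\rb t}\inf f$ by the maximum principle. The computation in Lemma
\ref{sink} ii) gives (\ref{casimir}) for $\rho_n$, with $\iint H(\rho_n)\omega_n\geq0$
in place of the term in $\pi_r$. Consequently Lemma \ref{smoothing} applies to
$\rho_n$. Also, (\ref{kineq}) with $g=0$, which needs no isoperimetric inequality,
gives
\begin{equation}\label{equi}
\int_\Omega(\rho_n(t)-h)_+\leq\int_\Omega(f-h)_++S(h)Mt\qquad\mbox{for all }h>0.
\end{equation}

Take $O=\Ob$, $\theta=\frac14$, $\theta'=\frac18$ and $\beta=\frac12$. Choose $h_0$ so
large that a) and b) hold and $\int(f-h_0)_+\leq M_c/32$. Then choose $\tau\leq1$ with
$S(h_0)M\tau\leq M_c/32$. By (\ref{equi}), c) holds up to time $\tau$. Hence $\rho_n$
exists on $[0,\tau]$, and $\rho_n\leq Ct^{-N/2}$ uniformly in $n$. By (\ref{pot}),
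\begin{equation}\label{modulus}
\Big|\frac d{dt}\int\phi\,d\mu_n\Big|\leq C_\phi\,t^{-1/2}\qquad\mbox{for }\phi\in\cT .
\end{equation}

We now pass to a subsequence. By (\ref{modulus}), $\mu_n(t)$ converges weakly for
every $t$ to a weakly continuous $\mu(t)$ with $\mu(0)=\mu_0$. By parabolic H\"older
estimates, $\rho_n\to\rho$ locally uniformly in $(0,\tau]\times(\Ob\setminus A)$. So
$\mu$ has the required form. The operator $\nabla G$ is compact from measures to
$L^1$, so $\nabla c_n(t)\to\nabla c(t)$ in $L^1$. Hence (\ref{weak}) passes to the
limit.

For i), compare $\rho_n$ with the solution of $y'=S(y)y$. For ii), the functions $f_n$
are locally bounded outside $A$, uniformly in $n$. By (\ref{equi}), small balls have
$\rho_n$-mass at most $\epsilon_0$ for a short time independent of $n$. So Lemma
\ref{epsreg} applies. \cqfd

\subsection{Uniqueness between blow-up times}

\begin{propo}\label{unique}
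Let $\mu_1$ and $\mu_2$ be regular solutions on $[t_{-1},t_1]$ which agree on
$[t_{-1},t_0]$, where $t_{-1}<t_0<t_1$. Then they agree on $[t_0,t_1]$.
\end{propo}

\pf The two solutions have the same set $A$. If $A=\emptyset$, this is the uniqueness
of classical solutions. So let $A\neq\emptyset$, and let constants depend on the
solutions.

We have $|\nabla c_i|\leq Cd^{1-N}$. The parabolic gradient estimate on cylinders of
radius comparable to $d^{N-1}$ gives $|\nabla\rho_i|\leq Cd^{1-N}$ on $[t_0,t_1]$. Let
$w=\rho_1-\rho_2$ and $S_i=S(\rho_i)$, so that $|S_1-S_2|$ is comparable to $|w|$.
Outside $A$, Kato's inequality gives
$$|w|_t-\Delta|w|+\nabla\cdot\big(|S_1-S_2|\nabla c_1\big)
\leq|\nabla S_2||\nabla(c_1-c_2)|+S_2|w| .$$
Multiply by $d^{N-1}\zeta_r$, integrate, and let $r\to0$. The weight $d^{N-1}$ has
bounded Laplacian, and $d^{N-1}|\nabla S_2|\leq C$. By (\ref{inward}),
$\nabla c_1\cdot\nabla d^{N-1}\leq-1/(Cd)$ near $A$. Finally,
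$\|\nabla(c_1-c_2)\|_1\leq C\|\mu_1-\mu_2\|$, where the last norm is the total
variation. Therefore
$$\frac d{dt}\int d^{N-1}|w|\leq-\frac1C\int\frac{|w|}d+C\|\mu_1-\mu_2\| .$$

For $x\in A$, choose $\phi_x\in\cT$ equal to $1$ near $x$ and to $0$ near the other
aggregates, and set $z_x=\int\phi_x\,d(\mu_1-\mu_2)$. Then
$\|\mu_1-\mu_2\|\leq C\|w\|_1+\sum|z_x|$. By (\ref{weak}),
$|z_x'|\leq C\|\mu_1-\mu_2\|$. Hence $y=\int d^{N-1}|w|+\sum|z_x|$ satisfies
$$y'\leq\int\Big(C-\frac1{Cd}\Big)|w|+C\sum|z_x|\leq C'y .$$
Since $y(t_0)=0$, we get $y=0$. \cqfd

\subsection{Global solutions: proof of Theorem \ref{thm_global}}

ii) The total mass of the atoms is nondecreasing. By Theorem \ref{thm_collapse}, each
blow-up point at each blow-up time adds at least $M_c/2$ to it. Every aggregate is
created at a blow-up point, so both bounds follow.

i) Start from a state with bounded density. Repeated use of Proposition \ref{restart}
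i) gives a regular solution up to a time $T$, where either $T=\infty$ or $\rho$ is
unbounded as $t\uparrow T$. In the second case, Theorem \ref{thm_collapse} provides a
limit $\mu(T)$ to which Proposition \ref{restart} ii) applies. This continues the
solution to a time $T+\tau$ at which the density is bounded again, and we repeat the
construction. The mass of each atom is nondecreasing throughout. By the count above,
the second case occurs at most $2M/M_c$ times, so the construction reaches $T=\infty$.

iii) Let $[0,t_0]$ be the largest interval on which the two solutions agree. We have
$t_0>0$ by the uniqueness of classical solutions. If $t_0$ is not a blow-up time, both
solutions are regular near $t_0$. This contradicts Proposition \ref{unique}. \cqfd

\section{Critical mass and large time behaviour}\label{sec_large}
\subsection{The threshold: proof of Theorem \ref{thm_mass}}

The first statement is Corollary \ref{sharp} with $O=\Ob$.

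Let $M>M_c/2$. Suppose that the classical solution exists on $[0,1]$ and that
$\rho_0\geq\epsilon>0$. The energy is nonincreasing, so Lemma \ref{sink} iii) and
(\ref{Fbound}) give
$$\cF[\rho_0]\geq\cF[\rho(\tfrac12)]\geq-C(\epsilon).$$
Since $\cF$ is continuous for the uniform norm, it suffices to find data of mass $M$
with a fixed positive lower bound and arbitrarily negative energy.

Take $x_0\in\partial\Omega$ and $1<a<2M/M_c$, and set
$$\rho_0=a\lambda^{-N}W\Big(\frac{x-x_0}\lambda\Big)+\epsilon_\lambda,\qquad
\varphi=a\lambda^{2-N}V\Big(\frac{x-x_0}\lambda\Big).$$
The constant $\epsilon_\lambda$ is chosen so that the mass is $M$. It tends to
$(M-aM_c/2)/|\Omega|>0$ as $\lambda\to0$. Multiplying the identity
$W^{1-q}\nabla W=W\nabla V$ by $x$ and integrating, we find
$$e:=\frac12\int_{\R^N}|\nabla V|^2=\int_{\R^N}\frac{W^{2-q}}{(2-q)(1-q)} .$$
Moreover,
$\frac12\int_\Omega|\nabla G\rho_0|^2\geq\int_\Omega(\rho_0-\rb)\varphi
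-\frac12\int_\Omega|\nabla\varphi|^2$. The rescaled domains converge to a half-space,
so
$$\limsup_{\lambda\to0}\lambda^{N-2}\cF[\rho_0]\leq\frac e2\,(a^{2-q}-a^2)<0 .$$
Thus $\cF[\rho_0]\to-\infty$. \cqfd

\subsection{Absorption by the aggregates: proof of Theorem \ref{thm_large}}

We work after the last blow-up time. There the solution is regular, and the mass
$m(t)$ of the aggregates is nondecreasing, bounded, and at least $M_c/2$. Set
$$u(t)=\int_\Omega1-(1-\rho(t))_+^2 .$$
The density tends to zero in measure if and only if $u(t)\to0$. Suppose that
$u(t)\geq2\delta>0$ at some time $t$. We shall show that $m(t+2)-m(t)$ is at least a
positive number depending on $\delta$ but not on $t$. This cannot happen for
arbitrarily large $t$, so it will prove that $u\to0$. In the next two steps, constants
may depend on $\delta$ but not on $t$.

\step{First step: the density stays spread out.} By (\ref{casimir}) with
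$\eta(s)=(1-s)_+^2$, we have $u'\geq-C$. So $u\geq\delta$ on $[t,t+2\tau]$ for some
$\tau=\tau(\delta)\leq1$. Let $h=\delta/(4|\Omega|)$. The integrand of $u$ is at most
$2h+\mathbf 1_{\{\rho>h\}}$. Hence $|\{\rho>h\}|\geq\delta/2$ on this interval.

\step{Second step: it reaches the aggregates.} Take $\eta(s)=\frac sh-1-\log\frac sh$
for $s\leq h$, and $\eta(s)=0$ for $s\geq h$. Let $\psi=\log_+(h/\rho)$. Then
$$\eta(\rho)\leq\psi,\qquad\eta''(\rho)|\nabla\rho|^2=|\nabla\psi|^2,\qquad
0\leq-\Gamma(\rho)\leq L\psi .$$
Since $\psi$ vanishes on a set of measure at least $\delta/2$, Poincar\'e's inequality
gives $(\int\psi)^2\leq C\int|\nabla\psi|^2$. Set $y=\int\eta(\rho)$. On every
subinterval $[s,s']$ of $[t,t+2\tau]$, (\ref{casimir}) becomes
$$y(s')-y(s)+\limsup_{r\to0}\int H(\rho)\,d\pi_r\leq\int_s^{s'}\big(C-C^{-1}y^2\big).$$
This implies $y(t+\tau)\leq C$, whatever the value of $y(t)$. Taking
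$[s,s']=[t+\tau,t+2\tau]$, we then obtain $\limsup\int H(\rho)\,d\pi_r\leq C$.

The function $H$ is nonincreasing, and $H(s)\to\infty$ as $s\to0$ because $S'(0)>0$.
By Lemma \ref{sink} i), the total mass of $\pi_r$ has a limit which is at least
$\tau M_c/2$. By Chebyshev's inequality there is $s_0=s_0(\delta)>0$ such that
$\pi_r(\{\rho\geq s_0\})\geq\tau M_c/4$ for small $r$. Using Lemma \ref{sink} i)
again, we get
$$m(t+2\tau)-m(t+\tau)\geq S(s_0)\,\tau M_c/4 .$$
This is the announced gain of mass. Hence $\rho(t)\to0$ in measure.

\step{Last step: the alternative.} If the free mass is always at least $M_c/2$,
convergence in measure forces $\|\rho(t)\|_\infty\to\infty$. This is case ii).

Otherwise the free mass, which is nonincreasing, eventually stays below a number less
than $M_c/2$. Then $\rho$ is bounded for large times by Corollary \ref{sharp}, and
therefore $\int\rho\to0$. Apply Lemma \ref{smoothing} with $O=\Ob$, $\theta=\frac14$,
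$\beta=\frac12$, and $\theta'$ so small that b) holds for every $h_0>0$. For each
$h_0$, conditions a) and c) hold for large times. So
$\limsup\|\rho(t)\|_\infty\leq Ch_0$, and hence $\|\rho(t)\|_\infty\to0$.

For large $t$ we now have $\rho\leq\rb/2$ and $S(\rho)\geq\frac12S'(0)\rho$. With
$\eta(s)=s^p$ and $p\geq2$, (\ref{casimir}) gives
$$\frac d{dt}\int\rho^p\leq-\frac{p-1}4\,S'(0)\,\rb\int\rho^p .$$
Integrating and letting $p\to\infty$ proves the exponential decay. Each $m_x$ is
monotone, so $\mu(t)$ converges in total variation. This is case i).

Finally, if $M<M_c$, Theorem \ref{thm_collapse} shows that the free mass is less than
$M_c/2$ after the first blow-up. \cqfd

\end{document}
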